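\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,8.4in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\ud}{\mathrm{d}}

\title{\bf High moments of the two-dimensional directed polymer:
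the exact range of the log-normal formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{center}
\begin{minipage}{5in}
\footnotesize \textbf{Abstract:}
We express the correlation functions of the two-dimensional directed polymer in
a Gaussian environment through its two- and three-point functions, up to an
error that is controlled uniformly in the order, the temperature and the length
$N$. In the subcritical regime, the log-normal formula for the $q$-th moment of
the partition function was known for $q=O(\sqrt{\log N})$. We prove that it
holds on the logarithmic scale if and only if $q=o(\log N)$, and as an
asymptotic equivalence if and only if $q=o((\log N)^{1/3})$. We compute the
first correction, which is cubic in $q$, and we obtain Gaussian upper tails for
the logarithm of the partition function at all large levels that are
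$o(\log N)$. The estimates also cover the quasi-critical regime.
\end{minipage}
\end{center}

\section{Introduction}

Consider a simple random walk $S$ on $\Z^2$, with transition probabilities
$p_n(x)$ and expectation $\EE_x$, together with independent standard normal
variables $\omega(n,x)$, with expectation $\E$. The partition function of the
directed polymer of length $N$ at inverse temperature $\beta>0$ is
\begin{equation}\label{E:W}
W_N(x)=\EE_x\Big[\exp\sum_{n=1}^N\big(\beta\omega(n,S_n)-\beta^2/2\big)\Big],
\qquad W_N=W_N(0).
\end{equation}
Equivalently, $W_N(x)=u(N,x)$, where $u$ solves the discrete stochastic heat
equation
\begin{equation}\label{E:SHE}
u(n,x)=1+\sum_{m=0}^{n-1}\sum_{y\in\Z^2}p_{n-m}(x-y)\,u(m,y)\,\zeta(m,y),
\qquad \zeta(m,y)=e^{\beta\omega(N-m,y)-\beta^2/2}-1 .
\end{equation}
We ask how $\E[W_N^q]$ behaves when the order $q$ grows with $N$. The answer
involves the variance of the noise and the mean overlap of two walks,
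\[
\sigma^2=e^{\beta^2}-1,\qquad
R_N=\sum_{n=1}^Np_{2n}(0)=\frac1\pi\log N+O(1).
\]

The basic case is the {\em subcritical regime}, in which
$\beta^2=\hat\beta^2/R_N$ with $\hat\beta\in\,]0,1[$ fixed. Caravenna, Sun and
Zygouras \cite{CSZ17} proved that $\log W_N$ then converges in law to a normal
variable with mean $-\lambda^2/2$ and variance
$\lambda^2=-\log(1-\hat\beta^2)$. This suggests the {\em log-normal formula}
\begin{equation}\label{E:LN}
\log\E[W_N^q]=(1+o(1))\,\lambda^2\binom q2 .
\end{equation}
For fixed $q$, it was proved by Lygkonis and Zygouras \cite{LZ} and by Cosco and
Zeitouni \cite{CZ1}. The latter authors took up the problem of growing $q$,
which governs the high peaks of $x\mapsto W_N(x)$; see \cite{CNZ}. They
obtained the upper bound in \eqref{E:LN} for $q\le c\sqrt{\log N}$ and small
$\hat\beta$ \cite{CZ1}, and the lower bound for $q=O(\sqrt{\log N})$
\cite{CZ2}. Cosco and Nakajima \cite{CN} improved the threshold in the upper
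bound, and treated general environments and the quasi-critical regime of
\cite{CCR}. To our knowledge, \eqref{E:LN} has not been proved beyond orders
$q=O(\sqrt{\log N})$. This is a natural barrier for expansions over the
successive collisions of $q$ walks, in which each change of the colliding pair
is estimated by a factor of order $q^2/\log N$.

On the other hand, forcing $q$ walks to follow the same path gives
$\E[W_N^q]\ge 4^{-qN}e^{\beta^2\binom q2N}$, so \eqref{E:LN} is false once $q$
exceeds a large multiple of $\log N$. It has remained open where, between
$\sqrt{\log N}$ and $\log N$, the formula breaks down.

Much recent work concerns the critical regime and the stochastic heat flow
\cite{CSZ23}. Moments of fixed order of the mass of a shrinking ball are
estimated in \cite{LiuZ,LiuXie}. The doubly exponential growth of high moments,
and the ground state energy of the associated Bose gas, are studied in
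\cite{GN,LiWang,FS}. There, the cutoff is removed before the order tends to
infinity, whereas \eqref{E:LN} asks for estimates that are uniform in both
parameters.

We settle the question for all $\hat\beta<1$. We show in Corollary \ref{C:Sub}
that for real $q\in[2,c\log N]$,
\begin{equation}\label{E:IntroExp}
\log\E[W_N^q]=\lambda^2\binom q2
+\log\Big(\frac43\Big)\frac{\hat\beta^4}{1-\hat\beta^2}\,\frac{q^3}{\log N}
+O\Big(\frac{q^2}{\log N}+\frac{q^4}{(\log N)^2}\Big),
\end{equation}
and that {\em \eqref{E:LN} holds if and only if $q=o(\log N)$}. The stronger
statement $\E[W_N^q]\sim e^{\lambda^2\binom q2}$ holds if and only if
$q=o((\log N)^{1/3})$. These results follow from a non-asymptotic estimate
(Theorem \ref{T:Main}) for joint moments at arbitrary points. Its only
hypotheses are that $\sigma^2R_N<1$ and that $qg$ is below an absolute constant,
where
\begin{equation}\label{E:g}
g=g(\beta,N):=\frac{\sigma^2}{\pi(1-\sigma^2R_N)} .
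\end{equation}

Our starting point is the method of Chen and Dalang \cite{CD}. For equations of
convolution type such as \eqref{E:SHE}, they sum the space-time convolution
powers of the squared fundamental solution into one kernel $\calK$. This kernel
gives the two-point function exactly, and they use it to control all higher
moments as well. For that second step they multiply the variance of the noise by
a constant of order $q$, which in dimension two leaves the subcritical regime at
a bounded value of $q$. We keep the kernel at its true parameter and attach one
copy of the resulting two-point function to each pair of points. The product of
these copies solves the moment recursion up to an error that involves triples.
After a small correction for each triple, it becomes a supersolution or a
subsolution, and the moment bounds follow by induction on time.

Three further ideas are borrowed. Products of pair and triple factors are the
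trial functions of Jastrow \cite{Jastrow} and Feenberg \cite{Feenberg} in
many-body physics. Lemma \ref{L:Local} is a second-order estimate in the spirit
of Suen's inequality \cite{Suen} and of cluster expansions. To reach real orders
and orders above $c\log N$, we use a Gaussian convexity property due to
W.-K.~Chen \cite{WKChen}.

Section \ref{S:Corr} states and proves the estimate on correlation functions.
Section \ref{S:Mom} applies it to moments of real order, upper tails and
Lyapunov exponents. Facts about the random walk are collected in the appendix.

\section{Correlation functions of the discrete stochastic heat equation}
\label{S:Corr}

\subsection{Notation}

Unless stated otherwise, $C$ and the constants in $O(\cdot)$ are absolute. In
this section, $\sigma^2R_N<1$, and $g$ is smaller than a suitable absolute
constant, which is at most $1/12$. We write $\br x=1+|x|$ and
$\log_+=\max(\log,0)$. Let $\LL$ be the set of points of $\Z^2$ whose
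coordinates have an even sum. A configuration $\bx=(x_1,\dots,x_q)$ is
{\em aligned} if all the differences $x_i-x_j$ belong to $\LL$.

Let $S^1,\dots,S^q$ be independent walks, and let $\xi=(\xi_1,\dots,\xi_q)$ be a
vector of independent steps, independent of these walks. Integrating out
$\omega$ gives
\begin{equation}\label{E:M}
M_n(\bx):=\E\Big[\prod_{i=1}^qW_n(x_i)\Big]
=\EE_{\bx}\Big[\prod_{m=1}^n\prod_{i<j}\big(1+\sigma^21_{\{S^i_m=S^j_m\}}\big)\Big].
\end{equation}
Thus $M_0=1$ and $M_{n+1}=\calT M_n$, where $\calT$ is the order-preserving
linear operator
\[
\calT h(\bx)=\EE\Big[h(\bx+\xi)\prod_{i<j}
\big(1+\sigma^21_{\{x_i+\xi_i=x_j+\xi_j\}}\big)\Big].
\]
If $\bx$ is aligned, then so is $\bx+\xi$.

As in \cite{CD}, let $\star$ denote space-time convolution, and set
\[
\calL_0(n,x)=\sigma^2p_n(x)^21_{\{n\ge1\}},\qquad
\calK=\sum_{j\ge1}\calL_0^{\star j},\qquad
\calH(n)=\sum_{m\le n}\sum_x\calK(m,x).
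\]
Since $\sum_xp_n(x)^2=p_{2n}(0)$,
\begin{equation}\label{E:H}
\calH(n)=\sum_{j\ge1}\sigma^{2j}
\sum_{\substack{n_1,\dots,n_j\ge1\\ n_1+\dots+n_j\le n}}\ \prod_{i=1}^jp_{2n_i}(0).
\end{equation}
For $x\in\LL$, let $k_n(x)=\E[W_n(x)W_n(0)]$. Expanding the product in
\eqref{E:M} for $q=2$, we find that $k_n(0)=1+\calH(n)$ and
$k_n(x)=1+\sigma^2\sum_{m=1}^np_{2m}(x)k_{n-m}(0)$. Hence
\begin{equation}\label{E:ktilde}
\tilde k_n(x):=\big(1+\sigma^21_{\{x=0\}}\big)k_n(x)
=1+\sigma^2\sum_{m=0}^np_{2m}(x)\big(1+\calH(n-m)\big),
\end{equation}
and $k_{n+1}(x)=\EE[\tilde k_n(x+\xi_1-\xi_2)]$. For $x,z\in\LL$, define
\[
D_n(x,z)=\frac{\tilde k_n(x+z)}{k_{n+1}(x)}-1 .
\]
Then $D_n(-x,-z)=D_n(x,z)$ and $\EE[D_n(x,\xi_1-\xi_2)]=0$.

We measure these quantities with the functions
\[
\gamma(t)=\frac1{1/g+\log_+(N/t)},\qquad a(r)=\frac{\gamma(r^2)}r,
\qquad t,r\ge1 .
\]
The function $\gamma$ is nondecreasing and bounded by $g$, and for all
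$s,t\ge1$,
\begin{equation}\label{E:gamma}
|\gamma(s)-\gamma(t)|\le g\,\gamma(t)\,|\log(s/t)| .
\end{equation}
In particular $\gamma(s)/\gamma(t)\le(s/t)^g$ for $s\ge t$, so
\begin{equation}\label{E:a}
\frac r{r'}\le\frac{a(r')}{a(r)}\le\Big(\frac r{r'}\Big)^{5/6}
\quad\text{for }1\le r\le r',\qquad\text{and}\qquad r\,a(r)\le g .
\end{equation}
On $[1,N]$, the derivative of $\gamma$ is $\gamma(t)^2/t=a(\sqrt t)^2$, which is
decreasing and at most $g^2$. Therefore
\begin{equation}\label{E:sum}
\sum_{t=1}^N\frac{\gamma(t)^2}t=g-\gamma(1)+O(g^2).
\end{equation}

\subsection{Main theorem}

For $x,y,z\in\Z^2$, define $\calC_N(x,y)=\log\E[W_N(x)W_N(y)]$ and
\[
\calC_N(x,y,z)=\log\E[W_N(x)W_N(y)W_N(z)]
-\calC_N(x,y)-\calC_N(x,z)-\calC_N(y,z).
\]

\begin{theorem}\label{T:Main}
There is an absolute constant $c_1>0$ with the following property. Suppose that
$\beta>0$ and $N\ge1$ satisfy $\sigma^2R_N<1$, and that $q\ge3$ is an integer
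with $qg\le c_1$. Then:\\
(1) For all $x_1,\dots,x_q\in\Z^2$,
\[
\log\E\Big[\prod_{i=1}^qW_N(x_i)\Big]
=\sum_{i<j}\calC_N(x_i,x_j)+\sum_{i<j<l}\calC_N(x_i,x_j,x_l)+O(q^4g^2).
\]
(2) For all $x,y,z\in\Z^2$, $|\calC_N(x,y,z)|\le Cg$.\\
(3) $\calC_N(0,0,0)=6\log(4/3)\,\sigma^2R_N\,g+O(g^2)$.
\end{theorem}

We prove (1) and (2) in Section \ref{SS:Proof}, and (3) in Section
\ref{SS:Three}. Parts (1) and (2) show that when $q^3g\to0$, the $q$-point
function is equivalent to the product of its $\binom q2$ two-point functions,
uniformly in the points.

\subsection{Some lemmas and propositions}

We first estimate the kernel and the two-point function.

\begin{lemma}\label{L:K}
For $0\le n\le N$,
\[
1-g\le(1-\sigma^2R_n)(1+\calH(n))\le1
\quad\text{and}\quad
\sigma^2(1+\calH(n))=\pi\gamma(n+1)(1+O(g)).
\]
\end{lemma}

\begin{proof}
The first statement is trivial for $n=0$, where $R_0=0$. For $n\ge1$, relaxing
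the constraint in \eqref{E:H} to $\max_in_i\le n$ turns $1+\calH(n)$ into
$(1-\sigma^2R_n)^{-1}$. The added terms satisfy $(n_1+\dots+n_j)/n>1$. Since
$m\,p_{2m}(0)\le1/\pi$, their sum is at most
\[
\sum_{j\ge1}\sigma^{2j}\,\frac j\pi\,R_n^{j-1}
=\frac{\sigma^2}{\pi(1-\sigma^2R_n)^2}\le\frac g{1-\sigma^2R_n}.
\]
This proves the first statement. The second follows from it, because
\[
\frac{\pi(1-\sigma^2R_n)}{\sigma^2}=\frac1g+\pi(R_N-R_n)
=\frac1{\gamma(n+1)}+O(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{P:Two}
Let $0\le n<N$ and $T=n+1$. For all $x,z\in\LL$ with $|z|\le2$,
\begin{gather}
k_T(x)=(1+O(g))\,\frac{\gamma(T)}{\gamma(\br x^2\wedge T)},\label{E:k}\\
|D_n(x,z)|\le C\,a(\br x),\label{E:D1}\\
D_n(x,z)=-2\gamma(\br x^2)\frac{x\cdot z}{\br x^2}
+O\Big(a(\br x)\big[g+\br x^{-1/2}+(\br x^2/T)^{1/4}\big]\Big).\label{E:D2}
\end{gather}
\end{proposition}

\begin{proof}
Write \eqref{E:ktilde} as $\tilde k_n=1+\pi\sum_{m=0}^nw_mp_{2m}$. By Lemma
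\ref{L:K} and \eqref{E:gamma}, we have $0\le w_m\le C\gamma(T)$ for all $m$, and
$w_m=\gamma(T)(1+O(g))$ for $m\le T/2$. The terms with $m>T/2$ contribute
$O(g)$, by \eqref{A:Gauss}. So \eqref{A:Green} gives
\[
\tilde k_n(x+z)=(1+O(g))\big[1+\gamma(T)\log_+(T/\br x^2)\big].
\]
Since $T\le N$, the bracket equals $\gamma(T)/\gamma(\br x^2\wedge T)$.
Averaging over $z=\xi_1-\xi_2$ proves \eqref{E:k}.

By \eqref{A:Gauss}, the sum of $|p_{2m}(x+z)-p_{2m}(x)|$ over all $m$ is at most
$C/\br x$, and the sum over $m>T/2$ is at most $CT^{-1/2}$. Hence
$|\tilde k_n(x+z)-\tilde k_n(x)|\le C\gamma(T)/\br x$, and by \eqref{A:Pot},
\[
\tilde k_n(x+z)-\tilde k_n(x)=\gamma(T)\Big[-2\frac{x\cdot z}{\br x^2}
+O\Big(\frac g{\br x}+\frac1{\br x^2}+\frac1{\sqrt T}\Big)\Big].
\]
As $\xi_1-\xi_2$ is centered, both estimates remain true when $\tilde k_n(x)$ is
replaced by the average $k_T(x)$. Dividing by \eqref{E:k}, we obtain
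\eqref{E:D1}, and also \eqref{E:D2} when $\br x^2\le T$. When $\br x^2>T$, the
bracket in \eqref{E:D2} exceeds $1$, and \eqref{E:D2} follows from
\eqref{E:D1}.
\end{proof}

The next lemma computes the effect of one step of the walks on a product. For
two sets, we write $\alpha\sim\alpha'$ if $\alpha\ne\alpha'$ and
$\alpha\cap\alpha'\ne\emptyset$. Sums over $\{\alpha\sim\alpha'\}$ run over
unordered pairs.

\begin{lemma}\label{L:Local}
Let $\calI$ be a family of nonempty subsets of $\{1,\dots,q\}$. For
$\alpha\in\calI$, let $X_\alpha$ be a function of $(\xi_i)_{i\in\alpha}$ with
$\EE[X_\alpha]=0$ and $|X_\alpha|\le\varepsilon_\alpha$. Suppose that
$\varepsilon_\alpha+\sum_{\alpha'\sim\alpha}\varepsilon_{\alpha'}\le\delta\le1/2$
for every $\alpha$. Then
\[
\Big|\log\EE\Big[\prod_{\alpha\in\calI}(1+X_\alpha)\Big]
-\sum_{\{\alpha\sim\alpha'\}}\EE[X_\alpha X_{\alpha'}]\Big|
\le C\delta\sum_{\{\alpha\sim\alpha'\}}\varepsilon_\alpha\varepsilon_{\alpha'} .
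\]
\end{lemma}

\begin{proof}
For $J\subseteq\calI$, let $\Pi_J=\prod_{\alpha\in J}(1+X_\alpha)$ and
$\EE^J[\,\cdot\,]=\EE[\,\cdot\ \Pi_J]/\EE[\Pi_J]$. Order $\calI$, and let
$J(\alpha)$ be the set of elements that precede $\alpha$. Then
\begin{equation}\label{E:Tele}
\log\EE[\Pi_\calI]=\sum_{\alpha}\log\big(1+\EE^{J(\alpha)}[X_\alpha]\big).
\end{equation}
Fix $\alpha$. Split $J(\alpha)$ into the set $J_1$ of elements that meet
$\alpha$ and the remaining set $J_0$, and put
$d=\sum_{\alpha'\in J_1}\varepsilon_{\alpha'}\le\delta$. We have
\[
\EE^{J(\alpha)}[X_\alpha]=\frac{\EE^{J_0}[X_\alpha\Pi_{J_1}]}{\EE^{J_0}[\Pi_{J_1}]},
\qquad \Pi_{J_1}=1+\sum_{\alpha'\in J_1}X_{\alpha'}+O(d^2),
\qquad 1-\delta\le\Pi_{J_1}\le e^\delta .
\]
By independence, $\EE^{J_0}[X_\alpha]=0$. Let $\alpha'\in J_1$. Removing from
$J_0$ the elements that meet $\alpha'$ changes the density of $\EE^{J_0}$ by a
factor $1+O(\delta)$, uniformly in $\xi$. After this removal,
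$(X_\alpha,X_{\alpha'})$ has its original law. Thus
$\EE^{J_0}[X_\alpha X_{\alpha'}]=\EE[X_\alpha X_{\alpha'}]
+O(\delta\varepsilon_\alpha\varepsilon_{\alpha'})$, and so
\[
\EE^{J(\alpha)}[X_\alpha]=\sum_{\alpha'\in J_1}\EE[X_\alpha X_{\alpha'}]
+O(\delta\varepsilon_\alpha d).
\]
This number has absolute value at most $\min(1/2,C\varepsilon_\alpha d)$, so the
same formula holds for $\log(1+\EE^{J(\alpha)}[X_\alpha])$. Now sum over
$\alpha$ in \eqref{E:Tele}.
\end{proof}

From now on, $e$ denotes a two-element subset and $\tau$ a three-element subset
of $\{1,\dots,q\}$, and $\bx_\tau=(x_i)_{i\in\tau}$. For $e=\{i,j\}$, let
$r_e=\br{x_i-x_j}$ and $a_e=a(r_e)$. Let $r_\tau$ and $\rho_\tau$ be the
smallest and the largest of the three sides $r_e$, $e\subset\tau$. By the
triangle inequality,
\begin{equation}\label{E:Sides}
r_e\vee r_{e'}\ge\rho_\tau/2\qquad\text{for distinct }e,e'\subset\tau .
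\end{equation}
Define
\[
U_\tau=U(\bx_\tau)=a(r_\tau)^{3/2}a(\rho_\tau)^{1/2},\qquad
b_\tau=b(\bx_\tau)=g\,a(r_\tau)^{1/2}a(\rho_\tau)^{1/2},\qquad
\calU=\sum_\tau U_\tau .
\]
The two propositions below explain these exponents. A source of size $U$
produces a correction with increments of size $b$, and the errors caused by
this correction are again bounded in terms of $U$. Let $P$ be the transition
operator of three independent walks.

\begin{proposition}\label{P:Pot}
Let $f_0,\dots,f_{N-1}$ be functions on aligned triples with $|f_n|\le U$.
Define $\phi_0=0$ and $\phi_{n+1}=P\phi_n+f_n$. Then for all $n\le N$, all
aligned triples $\bx$, and any two values $\xi,\xi'$ of the step vector,
\[
|\phi_n(\bx)|\le Cg,\qquad |\phi_n(\bx+\xi)-\phi_n(\bx+\xi')|\le C\,b(\bx).
\]
\end{proposition}

\begin{proof}
Let $\bar p_m$ be the Gaussian majorant of Lemma \ref{L:RW}, let
$s=\sqrt{m+1}$, and let $r$ and $\rho$ be the smallest and largest sides of
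$\bx$. We claim that
\begin{equation}\label{E:Smooth}
\sum_{\by\in(\Z^2)^3}U(\by)\prod_{i=1}^3\bar p_m(y_i-x_i)
\le C\,a(r\vee s)^{3/2}a(\rho\vee s)^{1/2}.
\end{equation}
Indeed, $U(\by)$ is at most the sum of
$a(\br{y_i-y_j})^{3/2}a(\br{y_i-y_l})^{1/2}$ over the six permutations
$(i,j,l)$. By \eqref{E:a}, we have $a(v)\le(1\vee(d/v))\,a(d)$ for all
$v,d\ge1$. Together with \eqref{A:Riesz}, this shows that summation over $y_j$
and $y_l$ yields at most
\[
C\,a(\br{y_i-x_j}\vee s)^{3/2}\,a(\br{y_i-x_l}\vee s)^{1/2}.
\]
By \eqref{E:a} again, replacing $y_i$ by $x_i$ here costs at most a factor
$(1+|y_i-x_i|/s)^2$, whose sum against $\bar p_m(y_i-x_i)$ is bounded. The
resulting expression can only increase if we give the exponent $3/2$ to the
shorter of the two sides. Then \eqref{E:Sides} yields \eqref{E:Smooth}.

Now $\phi_n=\sum_{m<n}P^mf_{n-1-m}$. By \eqref{A:Gauss}, \eqref{E:Smooth} and
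\eqref{E:sum},
\[
|\phi_n(\bx)|\le C\sum_{t=1}^Na(\sqrt t)^2\le Cg .
\]
For the second bound, note that $\xi_i-\xi_i'\in\LL$, and that the sides of
$\bx+\xi$ are within a factor $3$ of those of $\bx$. The gradient estimate in
\eqref{A:Gauss}, followed by \eqref{E:Smooth} and \eqref{E:a}, bounds the
increment by
\begin{align*}
C\,a(\rho)^{1/2}\sum_{t\ge1}t^{-1/2}a(r\vee\sqrt t)^{3/2}
&\le C\,a(\rho)^{1/2}a(r)^{3/2}\Big(2r+r^{5/4}\sum_{t>r^2}t^{-9/8}\Big)\\
&\le C\,r\,a(r)^{3/2}a(\rho)^{1/2}\le C\,b(\bx).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{P:Count}
For every configuration, $a_ea_{e'}\le2U_\tau$ whenever $e,e'\subset\tau$ are
distinct, and
\[
\sum_{(e,\tau):\,e\cap\tau\ne\emptyset}a_eb_\tau\le Cqg\,\calU,\qquad
\sum_{(\tau,\tau'):\,\tau\cap\tau'\ne\emptyset}b_\tau b_{\tau'}\le Cq^2g^2\,\calU .
\]
\end{proposition}

\begin{proof}
By \eqref{E:Sides} and \eqref{E:a},
$a_ea_{e'}\le2a(r_\tau)a(\rho_\tau)\le2U_\tau$. The last inequality of the
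proposition follows from $2b_\tau b_{\tau'}\le b_\tau^2+b_{\tau'}^2$, since
$b_\tau^2\le g^2U_\tau$ and a triple meets at most $3q^2$ triples.

For the mixed sum, suppose first that $r_e\ge r_\tau$. Then
$a_eb_\tau\le gU_\tau$, and $\tau$ meets at most $3q$ pairs. Suppose next that
$r_e<r_\tau$. Then $e=\{i,l\}$ with $i\in\tau$ and $l\notin\tau$. Choose
$j\in\tau\setminus\{i\}$ and set $\tau'=\{i,j,l\}$. We have $r_{\tau'}\le r_e$
and $\rho_{\tau'}\le r_e+\rho_\tau\le2\rho_\tau$, so
\[
a_eb_\tau\le g\,a(r_e)^{3/2}a(\rho_\tau)^{1/2}\le\sqrt2\,g\,U_{\tau'} .
\]
A given $\tau'$ arises in this way from at most $6q$ couples $(e,\tau)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:Main}, parts (1) and (2)}\label{SS:Proof}

The families $(W_N(x))_{x\in\LL}$ and $(W_N(x))_{x\notin\LL}$ depend on disjoint
parts of $\omega$, so they are independent. Hence $\calC_N$ vanishes on pairs
and triples that are not aligned, and it is enough to consider aligned
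configurations.

{\em Step 1: the comparison functions.} For $0\le n<N$ and $e=\{i,j\}$, put
$X_e=D_n(x_i-x_j,\xi_i-\xi_j)$, and define the symmetric function
\begin{equation}\label{E:F}
F_n(\bx_\tau)=\sum_{\{e\sim e'\}:\ e,e'\subset\tau}\EE[X_eX_{e'}].
\end{equation}
By \eqref{E:D1} and Proposition \ref{P:Count}, $|F_n|\le CU$. For
$\eta\in[-1,1]$, let
\[
\psi^\eta_0=0,\qquad \psi^\eta_{n+1}=P\psi^\eta_n+F_n+\eta U .
\]
Proposition \ref{P:Pot} and linearity give
\begin{equation}\label{E:psi}
|\psi^0_n|\le Cg,\qquad|\psi_n^\eta-\psi_n^0|\le C|\eta|g,\qquad
|\psi^\eta_n(\bx_\tau+\xi_\tau)-\psi^\eta_n(\bx_\tau+\xi'_\tau)|\le Cb_\tau .
\end{equation}
Here and in Step 2, the constants do not depend on $\eta$. Set
\[
h^\eta_n(\bx)=\prod_{i<j}k_n(x_i-x_j)\ \exp\Big(\sum_\tau\psi_n^\eta(\bx_\tau)\Big),
\]
so that $h_0^\eta=1$.

{\em Step 2: one step of the recursion.} Fix $n<N$ and $\bx$. Let
\[
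Z_\tau=\EE\big[e^{\psi_n^\eta(\bx_\tau+\xi_\tau)}\big],\qquad
X_\tau=Z_\tau^{-1}e^{\psi_n^\eta(\bx_\tau+\xi_\tau)}-1 .
\]
By the definitions of $\calT$ and $D_n$,
\begin{equation}\label{E:Th}
\calT h_n^\eta(\bx)=\prod_{i<j}k_{n+1}(x_i-x_j)\ \prod_\tau Z_\tau\
\EE\Big[\prod_e(1+X_e)\prod_\tau(1+X_\tau)\Big].
\end{equation}
We have $a_e\le g$ and $b_\tau\le g^2$. By \eqref{E:D1} and \eqref{E:psi}, the
centered variables $X_e$ and $X_\tau$ satisfy $|X_e|\le Ca_e$ and
$|X_\tau|\le Cb_\tau$, and
\[
\log Z_\tau=P\psi_n^\eta(\bx_\tau)+O(b_\tau^2)
=P\psi_n^\eta(\bx_\tau)+O(g^2U_\tau).
\]
A pair or a triple meets at most $3q$ pairs and $3q^2$ triples. If $c_1$ is
small, Lemma \ref{L:Local} therefore applies to the family of all pairs and
triples, with $\delta=Cqg$.

In that lemma, the terms $\EE[X_eX_{e'}]$ add up to $\sum_\tau F_n(\bx_\tau)$,
because two distinct pairs that meet lie in exactly one triple. By Proposition
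\ref{P:Count}, the terms that involve some $X_\tau$ add up to $O(qg\,\calU)$,
and the error term is also $O(qg\,\calU)$. We conclude from \eqref{E:Th} that
\[
\log\frac{\calT h_n^\eta}{h_{n+1}^\eta}(\bx)
=\sum_\tau\big(P\psi_n^\eta+F_n-\psi_{n+1}^\eta\big)(\bx_\tau)+O(qg\,\calU).
\]
The sum on the right is $-\eta\,\calU$. Thus, for an absolute constant $C_*$,
\begin{equation}\label{E:Step}
\Big|\log\frac{\calT h_n^\eta}{h_{n+1}^\eta}+\eta\,\calU\Big|\le C_*\,qg\,\calU .
\end{equation}

{\em Step 3: induction.} Take $c_1\le1/C_*$ and $\eta=C_*qg\le1$. By
\eqref{E:Step},
\[
\calT h_n^\eta\le h_{n+1}^\eta\qquad\text{and}\qquad
\calT h_n^{-\eta}\ge h_{n+1}^{-\eta}.
\]
Since $\calT$ preserves order, $h_N^{-\eta}\le M_N\le h_N^\eta$. By
\eqref{E:psi}, it follows that
\begin{equation}\label{E:Result}
\log M_N(\bx)=\sum_{i<j}\calC_N(x_i,x_j)+\sum_\tau\psi_N^0(\bx_\tau)+O(q^4g^2).
\end{equation}
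The case $q=3$ of this formula reads
\begin{equation}\label{E:Cpsi}
\calC_N(x,y,z)=\psi_N^0(x,y,z)+O(g^2).
\end{equation}
Part (2) follows from \eqref{E:Cpsi} and \eqref{E:psi}. Substituting
\eqref{E:Cpsi} into \eqref{E:Result} gives part (1). \qed

\subsection{The three-point function at the origin (proof of part (3))}
\label{SS:Three}

Start three walks at the origin, and write $Y_m=S^1_m-S^2_m$ and
$Y_m'=S^1_m-S^3_m$. By \eqref{E:F} and exchangeability,
\begin{equation}\label{E:At}
\psi^0_N(0,0,0)=3\sum_{t=1}^NA_t,\qquad
A_t=\EE\big[D_{N-t}(Y_{t-1},\xi_1-\xi_2)\,D_{N-t}(Y'_{t-1},\xi_1-\xi_3)\big].
\end{equation}
By \eqref{E:Smooth}, $|A_t|\le C\gamma(t)^2/t$. So the terms with $t>N/2$
contribute $O(g^2)$, both in \eqref{E:At} and in \eqref{E:sum}.

Let $t\le N/2$, and put $\varepsilon_t=g+t^{-1/4}+(t/N)^{1/4}$ and
$v=\br x/\sqrt t$. For $n=N-t$, the bracket in \eqref{E:D2} is at most
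$C\varepsilon_t(v^{-1/2}+v^{1/2})$. By \eqref{E:a} and \eqref{E:gamma},
\[
a(\br x)\le\frac{\gamma(t)}{\sqrt t}\big(v^{-1}\vee v^{-5/6}\big),\qquad
|\gamma(\br x^2)-\gamma(t)|\le2g\,\gamma(t)|\log v| .
\]
Consequently,
\[
D_{N-t}(x,z)=\frac{\gamma(t)}{\sqrt t}
\Big[-2\sqrt t\,\frac{x\cdot z}{\br x^2}+O\big(\varepsilon_tQ(x)\big)\Big],
\qquad Q(x):=1+\Big(\frac{\sqrt t}{\br x}\Big)^{3/2},
\]
and the first term in the bracket is $O(Q(x))$. Given $S^1_{t-1}$, the variables
$Y_{t-1}$ and $Y_{t-1}'$ are independent, so
$\EE[Q(Y_{t-1})Q(Y'_{t-1})]\le C$ by \eqref{A:Riesz}. Moreover,
\[
\EE\big[(x\cdot(\xi_1-\xi_2))(y\cdot(\xi_1-\xi_3))\big]=\tfrac12\,x\cdot y .
\]
Lemma \ref{L:43} now gives
\[
A_t=\frac{\gamma(t)^2}t\Big[2\log\frac43+O\big(\varepsilon_t+t^{-1/14}\big)\Big].
\]
The error terms add up to $O(g^2)$: use \eqref{E:sum} for the term $g$ in
$\varepsilon_t$, and $\gamma\le g$ for the others. By \eqref{E:sum},
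\[
\psi_N^0(0,0,0)=6\log(4/3)\,(g-\gamma(1))+O(g^2).
\]
Lemma \ref{L:K} with $n=0$ gives $\gamma(1)=\sigma^2/\pi+O(g^2)$, and
$g-\sigma^2/\pi=\sigma^2R_N\,g$ by \eqref{E:g}. In view of \eqref{E:Cpsi}, part
(3) is proved. \qed

\section{Moments of the partition function}\label{S:Mom}

\subsection{Moments of real order}

For real $q>1$, write $\binom q2=q(q-1)/2$ and
$\ell_N(q)=\binom q2^{-1}\log\E[W_N^q]$.

\begin{theorem}\label{T:Real}
Suppose that $\sigma^2R_N<1$. For every real $q\ge2$ with $qg\le c_1/2$,
\[
\log\E[W_N^q]=\binom q2\log\frac1{1-\sigma^2R_N}
+\log\Big(\frac43\Big)\,\sigma^2R_N\,g\,q^3+O(q^2g+q^4g^2).
\]
\end{theorem}

We pass from integer to real orders by means of the following consequence of
W.-K.~Chen's convexity theorem \cite{WKChen}, whose short proof we recall.
Comparison inequalities between moments of polymers are also the subject of
\cite{LiuXie}.

\begin{lemma}\label{L:Mono}
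For all $\beta$ and $N$, the function $\ell_N$ is nondecreasing on
$]1,\infty[$.
\end{lemma}

\begin{proof}
We have $\log W_N=f(\omega)$, where $f$ is a smooth, convex and Lipschitz
function of finitely many coordinates. Let $B$ be a standard Brownian motion in
the space of these coordinates. The variational formula of \cite{BD,Borell}
states that
\[
\log\E\big[e^{qf(B_1)}\big]=\sup_v\E\Big[qf\Big(B_1+\int_0^1v_s\,\ud s\Big)
-\frac12\int_0^1|v_s|^2\,\ud s\Big],
\]
where $v$ ranges over square-integrable progressively measurable processes.
Replacing $v$ by $qv$, we get
\[
\frac1q\log\E[W_N^q]=\sup_v\E\Big[f\Big(B_1+q\int_0^1v_s\,\ud s\Big)
-\frac q2\int_0^1|v_s|^2\,\ud s\Big].
\]
This is a convex function of $q>0$, and it vanishes at $q=1$. Its quotient by
$q-1$, which is $\ell_N(q)/2$, is therefore nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Real}]
Let $j$ be $\lfloor q\rfloor$ or $\lceil q\rceil$. Since $j\vee3\le2q$, Theorem
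\ref{T:Main} gives
\[
\ell_N(j)=\ell_N(2)+2\log(4/3)\,\sigma^2R_N\,g\,(j-2)+O(q^2g^2).
\]
By Lemma \ref{L:K}, $\ell_N(2)=-\log(1-\sigma^2R_N)+O(g)$. By Lemma
\ref{L:Mono},
\[
\ell_N(q)=-\log(1-\sigma^2R_N)+2\log(4/3)\,\sigma^2R_N\,g\,q+O(g+q^2g^2).
\]
Multiply by $\binom q2$.
\end{proof}

\subsection{The subcritical and quasi-critical regimes}

In this subsection, $N\to\infty$ and $q=q_N\ge2$ is any sequence of real
numbers.

\begin{corollary}[Subcritical regime]\label{C:Sub}
Let $\beta^2=\hat\beta^2/R_N$ with $\hat\beta\in\,]0,1[$, and let
$\lambda^2=-\log(1-\hat\beta^2)$. Then:\\
(1) The expansion \eqref{E:IntroExp} holds for large $N$ and
$2\le q\le c\log N$, with constants that depend only on $\hat\beta$.\\
(2) $\log\E[W_N^q]\sim\lambda^2\binom q2$ if and only if $q=o(\log N)$.\\
(3) $\E[W_N^q]\sim\exp\big(\lambda^2\binom q2\big)$ if and only if
$q=o((\log N)^{1/3})$.\\
(4) If $x_N\to\infty$ and $x_N=o(\log N)$, then
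$\log\mathbb P(\log W_N\ge x_N)\sim-x_N^2/(2\lambda^2)$.
\end{corollary}

\begin{proof}
(1) Apply Theorem \ref{T:Real}, using
\[
\sigma^2R_N=\hat\beta^2+O\Big(\frac1{\log N}\Big),\qquad
g=\frac{\hat\beta^2}{(1-\hat\beta^2)\log N}+O\Big(\frac1{(\log N)^2}\Big).
\]
Sufficiency in (2) and (3) follows at once. For necessity, set
$\kappa=\log(4/3)\hat\beta^4/(1-\hat\beta^2)>0$.

(2) Suppose that $q\ge\epsilon\log N$ along a subsequence. We may take
$\epsilon>0$ as small as we wish. By Lemma \ref{L:Mono} and (1),
\[
\ell_N(q)\ge\ell_N(\epsilon\log N)=\lambda^2+2\kappa\epsilon+O(\epsilon^2)+o(1).
\]
So $\ell_N(q)$ does not converge to $\lambda^2$.

(3) Suppose that $q\ge q':=\epsilon(\log N)^{1/3}$ along a subsequence. By (1),
$\binom{q'}2(\ell_N(q')-\lambda^2)\to\kappa\epsilon^3>0$. By Lemma
\ref{L:Mono}, $\binom q2(\ell_N(q)-\lambda^2)$ is eventually at least as large,
so it does not tend to $0$.

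(4) By (2), for each $t>0$,
\begin{equation}\label{E:GE}
x_N^{-2}\log\E[W_N^{tx_N}]\to\lambda^2t^2/2 .
\end{equation}
Markov's inequality with $t=1/\lambda^2$ gives the upper bound. For the lower
bound, fix $\delta>0$, take $t=(1+\delta)/\lambda^2$, and let $\mathbb Q_N$ have
density proportional to $W_N^{tx_N}$. Markov's inequality and \eqref{E:GE} at
$t\pm\delta/\lambda^2$ show that the event
$x_N\le\log W_N\le(1+2\delta)x_N$ has $\mathbb Q_N$-probability tending to $1$.
Hence
\[
\liminf_{N\to\infty} x_N^{-2}\log\mathbb P(\log W_N\ge x_N)
\ge\lambda^2t^2/2-t(1+2\delta).
\]
Now let $\delta\downarrow0$.
\end{proof}

\begin{corollary}[Quasi-critical regime]\label{C:Quasi}
Suppose that $\sigma^2R_N=1-\theta_N/\log N$, where $\theta_N\to\infty$ and
$\theta_N=o(\log N)$. If $q\le c_1\theta_N/3$, then
\[
\log\E[W_N^q]\sim\binom q2\log\frac{\log N}{\theta_N}.
\]
Moreover, for an arbitrary sequence $q\ge2$,
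$\E[W_N^q]\sim(\log N/\theta_N)^{\binom q2}$ if and only if
$q=o(\theta_N^{1/3})$.
\end{corollary}

\begin{proof}
Here $g\sim1/\theta_N$ and $\sigma^2R_N\to1$. Theorem \ref{T:Real} gives
$\ell_N(q)=\log(\log N/\theta_N)+O(1)$ in the stated range, which proves the
first claim. It also gives sufficiency in the second. Necessity is proved as in
Corollary \ref{C:Sub} (3), with $q'=\epsilon\theta_N^{1/3}$ and
$\kappa=\log(4/3)$.
\end{proof}

\begin{remark}
For $q\sim\alpha\log N$ with $\alpha>0$, Corollary \ref{C:Sub} shows that
\eqref{E:LN} fails, and gives the size of the failure for small $\alpha$. We do
not identify the limit of $\ell_N(q)$ as a function of $\alpha$. We have also
treated only the Gaussian environment, which is the setting of \cite{CZ1,CZ2}.
Some restriction is needed to go beyond $\sqrt{\log N}$: for exponentially
distributed $\omega$, the moment $\E[W_N^q]$ is infinite once $q\beta$ exceeds a
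constant.
\end{remark}

\subsection{Moment Lyapunov exponents}

Because Theorem \ref{T:Main} holds at every configuration, it can be iterated in
time. This removes the condition $\sigma^2R_N<1$ from the upper bound.

\begin{corollary}\label{C:Lyap}
There are absolute constants $c,C>0$ such that for all $\beta>0$, all $N\ge1$
and all integers $q$ with $3\le q\le c/\sigma^2$,
\[
\log\E[W_N^q]\le\binom q2\log\frac C{q\sigma^2}+N\,e^{Cq-\pi/\sigma^2}.
\]
In particular,
$\limsup_{N\to\infty}N^{-1}\log\E[W_N^q]\le e^{Cq-\pi/\sigma^2}$.
\end{corollary}

\begin{proof}
Let $A$ be a large absolute constant, $c=\pi/A$ and
$L=\lceil e^{\pi/\sigma^2-Aq}\rceil$. Then
$\pi/\sigma^2-\pi R_{2L}\ge Aq-C\ge q/c_1$, so $\sigma^2R_{2L}<1$ and
$g(\beta,L)\le g(\beta,2L)\le c_1/q$. By Theorem \ref{T:Main}, for
$n\in\{L,2L\}$ and aligned $\bx$,
\[
\log M_n(\bx)=\sum_{i<j}\log k_n(x_i-x_j)+O(q^2).
\]
By \eqref{E:k} with horizon $2L$, we have $k_{2L}\le Ck_L$. Hence
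$\calT^LM_L=M_{2L}\le e^{Cq^2}M_L$. Since $M_n$ is nondecreasing in $n$,
iteration gives $M_N\le e^{Cq^2N/L}M_L$. Finally,
$k_L(0)\le\pi g(\beta,L)/\sigma^2\le C/(q\sigma^2)$ by Lemma \ref{L:K}.
\end{proof}

In the critical window, $Ne^{-\pi/\sigma^2}$ stays bounded away from $0$ and
$\infty$. Corollary \ref{C:Lyap} then gives
$\E[W_N^q]\le(\log N)^{\binom q2}\exp(e^{Cq})$ for $3\le q\le c\log N$, with
constants depending on the window. The two factors correspond to the behavior of
the stochastic heat flow found in \cite{LiuZ,LiuXie} and in
\cite{GN,LiWang,FS}, respectively.

\appendix
\section{Some lemmas on the random walk}

\begin{lemma}\label{L:RW}
There is $c_0>0$ such that, with
$\bar p_m(x)=(m+1)^{-1}e^{-c_0|x|^2/(m+1)}$, the following hold for all
$m,n\ge0$ and all $z\in\LL$ with $|z|\le2$. For $x\in\Z^2$ and
$\nu\in\{1/2,1,3/2\}$,
\begin{gather}
p_m(x)\le C\bar p_m(x),\qquad
|p_m(x+z)-p_m(x)|\le C(m+1)^{-1/2}\bar p_m(x),\label{A:Gauss}\\
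\sum_{y\in\Z^2}\bar p_m(y-x)\br y^{-\nu}\le
C\big(\br x\vee\sqrt{m+1}\big)^{-\nu}.\label{A:Riesz}
\end{gather}
For $x\in\LL$,
\begin{gather}
\pi\sum_{m=0}^np_{2m}(x)=\log_+\frac{n+1}{\br x^2}+O(1),\label{A:Green}\\
\pi\sum_{m\ge0}\big(p_{2m}(x+z)-p_{2m}(x)\big)
=-2\frac{x\cdot z}{\br x^2}+O(\br x^{-2}).\label{A:Pot}
\end{gather}
Moreover, $0\le(\pi m)^{-1}-p_{2m}(0)\le Cm^{-2}$ for $m\ge1$.
\end{lemma}

\begin{proof}
The sum and the difference of the coordinates of $S$ are independent simple
random walks on $\Z$. So \eqref{A:Gauss} and the last statement are the
classical estimates for binomial probabilities; see \cite[Chapter 2]{LawLim}.

For \eqref{A:Riesz}, let $d=\br x\vee\sqrt{m+1}$. The points with
$\br y\ge d/2$ contribute at most $Cd^{-\nu}$. At the other points
$\bar p_m(y-x)\le Cd^{-2}$, and the sum of $\br y^{-\nu}$ over them is at most
$Cd^{2-\nu}$.

In \eqref{A:Green}, the terms with $m+1\le\br x^2$ contribute $O(1)$, by
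\eqref{A:Gauss}. For the other terms,
$|p_{2m}(x)-p_{2m}(0)|\le C|x|(m+1)^{-3/2}$, and these differences also sum to
$O(1)$.

Finally, the potential kernel $\sum_{m\ge0}(p_m(0)-p_m(x))$ equals
$\frac2\pi\log|x|+\mathrm{const}+O(|x|^{-2})$ \cite[Section 4.4]{LawLim}. For
$x\in\LL$ only even times contribute to it, which gives \eqref{A:Pot}.
\end{proof}

\begin{lemma}\label{L:43}
Let $Y=S^1_{t-1}-S^2_{t-1}$ and $Y'=S^1_{t-1}-S^3_{t-1}$, where the three walks
start at the origin. For all integers $t\ge1$,
\[
t\,\EE\Big[\frac{Y\cdot Y'}{\br Y^2\br{Y'}^2}\Big]=\log\frac43+O(t^{-1/14}).
\]
\end{lemma}

\begin{proof}
Let $v_\epsilon(x)=x/(\epsilon+|x|)^2$ and $\epsilon_0=t^{-1/2}$. The left-hand
side is $\EE[v_{\epsilon_0}(Y/\sqrt t)\cdot v_{\epsilon_0}(Y'/\sqrt t)]$. Let
$G_1,G_2,G_3$ be independent with density $\pi^{-1}e^{-|x|^2}$ on the plane. By
Newton's theorem for the logarithmic potential,
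$\EE[v_0(x-G_2)]=(1-e^{-|x|^2})v_0(x)$. Hence
\[
\EE[v_0(G_1-G_2)\cdot v_0(G_1-G_3)]
=\int_0^\infty\frac{\ud s}s\,(1-e^{-s})^2e^{-s}=\log\frac43 .
\]
For $0\le\epsilon'\le\epsilon$,
\[
|v_\epsilon(x)|\le|v_{\epsilon'}(x)|\le(\epsilon'+|x|)^{-1},\qquad
|v_\epsilon(x)-v_{\epsilon'}(x)|\le2\epsilon^{1/2}(\epsilon'+|x|)^{-3/2}.
\]
Take $\epsilon=t^{-1/7}\ge\epsilon_0$. Replacing $v_{\epsilon_0}$ and $v_0$ by
$v_\epsilon$ changes each of the two expectations by $O(\epsilon^{1/2})$. To see
this, condition on $S^1_{t-1}$, or on $G_1$, and use \eqref{A:Riesz}, or its
analogue for the Gaussian density.

The function $v_\epsilon(x)\cdot v_\epsilon(y)$ has Lipschitz constant
$O(\epsilon^{-3})$. By the $L^1$ Berry--Esseen theorem, applied to the two
independent rotated coordinates, $S^i_{t-1}/\sqrt t$ can be coupled with $G_i$
at mean distance $O(t^{-1/2})$. The total error is thus
$O(\epsilon^{1/2}+\epsilon^{-3}t^{-1/2})=O(t^{-1/14})$.
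\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Borell} C.~Borell. Diffusion equations and geometric inequalities.
{\em Potential Anal.} 12, 2000.

\bibitem{BD} M.~Bou\'e and P.~Dupuis. A variational representation for certain
functionals of Brownian motion. {\em Ann. Probab.} 26, 1998.

\bibitem{CCR} F.~Caravenna, F.~Cottini and M.~Rossi. Quasi-critical fluctuations
for 2d directed polymers. {\em Ann. Appl. Probab.}, 2025.

\bibitem{CSZ17} F.~Caravenna, R.~Sun and N.~Zygouras. Universality in marginally
relevant disordered systems. {\em Ann. Appl. Probab.} 27, 2017.

\bibitem{CSZ23} F.~Caravenna, R.~Sun and N.~Zygouras. The critical 2d stochastic
heat flow. {\em Invent. Math.} 233, 2023.

\bibitem{CD} L.~Chen and R.~C.~Dalang. Moment bounds in spde's with application
to the stochastic wave equation. arXiv:1401.6506, 2014.

\bibitem{WKChen} W.-K.~Chen. A Gaussian convexity for logarithmic moment
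generating functions. Preprint, 2023.

\bibitem{CN} C.~Cosco and S.~Nakajima. High moments of 2d directed polymers up
to quasi-criticality. Preprint, 2025.

\bibitem{CNZ} C.~Cosco, S.~Nakajima and O.~Zeitouni. The maximum of the two
dimensional Gaussian directed polymer in the subcritical regime. Preprint, 2025.

\bibitem{CZ1} C.~Cosco and O.~Zeitouni. Moments of partition functions of 2D
Gaussian polymers in the weak disorder regime, I. {\em Comm. Math. Phys.} 403,
2023.

\bibitem{CZ2} C.~Cosco and O.~Zeitouni. Moments of partition functions of 2D
Gaussian polymers in the weak disorder regime, II. {\em Electron. J. Probab.}
29, 2024.

\bibitem{Feenberg} E.~Feenberg. {\em Theory of Quantum Fluids}. Academic Press,
1969.

\bibitem{FS} R.~L.~Frank and R.~Seiringer. Large particle number asymptotics for
point-interacting bosons in the plane. arXiv:2611.06669, 2026.

\bibitem{GN} S.~Ganguly and K.~Nam. Sharp moment and upper tail asymptotics for
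the critical 2d Stochastic Heat Flow. arXiv:2507.22029, 2025.

\bibitem{Jastrow} R.~Jastrow. Many-body problem with strong forces.
{\em Phys. Rev.} 98, 1955.

\bibitem{LawLim} G.~F.~Lawler and V.~Limic. {\em Random Walk: A Modern
Introduction}. Cambridge University Press, 2010.

\bibitem{LiWang} X.-M.~Li and T.-C.~Wang. Near-optimal bounds for the critical
2d SHF and the delta-Bose gas. arXiv:2611.03191, 2026.

\bibitem{LiuXie} Z.~Liu and Z.~Xie. Moments comparison inequalities for critical
2d stochastic heat flow, polymers and GMC. arXiv:2609.12820, 2026.

\bibitem{LiuZ} Z.~Liu and N.~Zygouras. On the moments of the mass of shrinking
balls under the critical 2d stochastic heat flow. Preprint, 2024.

\bibitem{LZ} D.~Lygkonis and N.~Zygouras. Moments of the 2D directed polymer in
the subcritical regime and a generalisation of the Erd\H{o}s--Taylor theorem.
{\em Comm. Math. Phys.} 401, 2023.

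\bibitem{Suen} W.~C.~S.~Suen. A correlation inequality and a Poisson limit
theorem for nonoverlapping balanced subgraphs of a random graph.
{\em Random Structures Algorithms} 1, 1990.

\end{thebibliography}
\end{document}
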